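# The centerflat conjecture is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bukh, Matoušek and Nivasch conjectured that every probability measure on $\mathbb R^d$ has a $k$-flat of halfspace depth at least $(k+1)/(d+k+1)$. We disprove this. For lines, the conjecture holds if and only if $d\le3$. It also fails for $1\le k\le d/200$ and for $3\le d-k\le cd$. We prove that it is true up to a factor $O(\log(ed/k))$. We also show that in codimension $n$, with $n\to\infty$ and $n=o(d)$, the optimal depth is $\frac12-(n/d)^{1/2+o(1)}$.

## 1. Introduction

The *depth* of a flat $L\subset\mathbb R^d$ with respect to a Borel probability measure $\mu$ is the infimum of $\mu(H)$ over closed halfspaces $H\supset L$. Put
$$\delta(d,k)=\inf_\mu\ \sup_{\dim L=k}\operatorname{depth}_\mu(L).$$
Throughout, $m=k+1$ and $n=d-k$. The letters $c,C$ denote positive constants that may change from line to line.

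**Centerflat conjecture** (Bukh, Matoušek and Nivasch [BMN]; see also [BN, MP]). For $0\le k<d$,
$$\delta(d,k)\ \ge\ \frac{k+1}{d+k+1}=\frac12-\frac{n-1}{2(2d-n+1)}.\tag{1}$$

### Previous results

- Inequality (1) holds for $k=0$ by Rado's centerpoint theorem [R], trivially for $k=d-1$, and for $k=d-2$ by [BMN].
- Rado's theorem gives $\delta(d,k)\ge1/(n+1)$. Magazinov and Pór [MP] improved this to $\frac1{n+1}+\frac1{3(n+1)^3}$ for $1\le k\le d-2$.
- Klartag's theorem on nearly radial marginals [K], which needs $d$ exponential in $n$, implies $\delta(d,d-n)\to1/2$ for fixed $n$.
- Bukh and Nivasch [BN] proved $\delta(d,1)\le2/(d+2)$, which is the conjectured value for lines.

### New results

**Theorem 1.** For $1\le k<d$,
$$\delta(d,k)<\frac{2k+1}{2d+1}.$$
For $1\le k\le d/2$, also $\delta(d,k)\le0.99\,(k+1)/d$.

**Theorem 2.** Let $3\le n\le d$.

(a) With an absolute constant $c$,
$$\delta(d,d-n)\le\frac12-\frac{c\,d^{-n/(2n-2)}}{\log d}.$$

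(b) For every $\alpha>0$ there are $c_\alpha,C_\alpha>0$ such that, if $n\ge d^\alpha$, then
$$\delta(d,d-n)\le\frac12-\frac{c_\alpha\sqrt{n/d}}{\log^{C_\alpha}(2d/n)}.$$

**Theorem 3.** For $1\le k<d$, with absolute constants,
$$\text{(a)}\quad\delta(d,k)\ge\frac{ck}{d\log(ed/k)},\qquad\qquad\text{(b)}\quad\delta(d,k)\ge\frac12-C\sqrt{\frac nd}.$$

**Corollary.** The conjecture is false if $k\ge1$ and $d\ge\min\{2k(k+1),200k\}$. In particular, for lines it holds exactly when $d\le3$. It is also false if $3\le n\le cd$. If $n\to\infty$ and $n/d\to0$, then
$$\tfrac12-\delta(d,d-n)=(n/d)^{1/2+o(1)}.$$

*Proof.* The inequality $\frac{2k+1}{2d+1}\le\frac{k+1}{d+k+1}$ is equivalent to $d\ge2k(k+1)$. The second bound of Theorem 1 contradicts (1) when $k+1\le d/100$.

The right side of (1) is at least $\frac12-\frac n{2d}$. For $3\le n\le cd$, use Theorem 2(a) if $n\le d^{1/5}$ and Theorem 2(b) otherwise. The last claim follows from Theorem 3(b) and Theorem 2, splitting at $n=d^\alpha$ with $\alpha$ arbitrarily small. ∎

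The conjecture was first stated for finite point sets, with an additive error of $O(1)$ points. Large random samples from our measures refute that version too, by the uniform law of large numbers for halfspaces.

We do not decide (1) for every pair $(d,k)$; for example, $k\approx d/2$ is not covered. The asymptotic constant for lines, now between $1$ and $3/2$, and the exact exponent in fixed codimension also remain open.

### Method

The starting point is the gnomonic correspondence used by Nagy and Laketa [NL] to study angular halfspace depth. It turns masses of hemispheres into masses of halfspaces for a signed measure. We apply it to flats.

In Theorem 1 it makes the question one about linear subspaces of $\mathbb R^{d+1}$, which we analyse with widely separated scales, a device also used in [BMN, BN]. In Theorem 2 it identifies the distance of a depth from $1/2$ with a signed halfspace discrepancy. In Theorem 3 we use the linear invariance of angular depth, due to Small [S] (see [NL, §3.1]), to put the measure in radial isotropic position. That position was also used by Klartag [K].

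## 2. Passing to the sphere

For a probability measure $\nu$ on $\mathbb R^{d+1}\setminus\{0\}$ and a linear subspace $F$, put
$$a_\nu(F)=\inf_{\theta\in F\setminus\{0\}}\nu\{x:\langle\theta,x\rangle\ge0\}.$$
This depends only on the radial projection of $\nu$ to the sphere. Its supremum over $n$-dimensional $F$ is unchanged when an invertible linear map is applied to $\nu$.

Realize $\mathbb R^d$ as an affine hyperplane in $\mathbb R^{d+1}$ missing the origin. For a $k$-flat $L$, the space $F=(\operatorname{span}L)^\perp$ has dimension $n$, and
$$\operatorname{depth}_\mu(L)=a_\mu(F).$$
Conversely, every $n$-dimensional $F$ with $a_\mu(F)>0$ comes from a $k$-flat. Otherwise $F^\perp$ misses the hyperplane, so $F$ contains the functional equal to $-1$ on it, and $a_\mu(F)=0$.

## 3. Proof of Theorem 1

We place a small cloud at each vertex of a simplex. A halfspace containing a given $k$-flat can nearly avoid all but $m$ clouds. We shape the clouds so that it can always save a further half of a cloud.

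In this section $d$ and $k$ are fixed, and implicit constants may depend on them. Note that $m\ge2$.

### 3.1. The measures

Let $I=\{0,\dots,d\}$. For $i\in I$, let $\Phi_i$ be the distribution function of Student's law with $i+1$ degrees of freedom. It is continuous on $[-\infty,\infty]$, it satisfies $\Phi_i(z)+\Phi_i(-z)=1$, and $\Phi_i(-z)\asymp z^{-i-1}$ as $z\to\infty$.

For $p\in A\subset I$, $r\in[-1,1]^{A\setminus\{p\}}$ and $s\in[-\infty,\infty]$, define
$$\Psi(r,s)=\inf_{z\in\mathbb R^{A\setminus\{p\}}}\Big[\sum_{i\ne p}\Phi_i(z_i)+\Phi_p\Big(s-\sum_{i\ne p}r_iz_i\Big)\Big].$$
We suppress the dependence on $A$ and $p$.

**Lemma 4.** We have $\Psi\le1$ and $\Psi(0,s)+\Psi(0,-s)=1$. There is $\gamma=\gamma(d)\in(0,\frac12]$ such that always
$$\min\{\Psi(r,s),\ \tfrac12+\Psi(r,-s)\}\le1-\gamma.$$

*Proof.* Letting all $z_i\to-\infty$ gives $\Psi\le1$, $\Psi(0,s)=\Phi_p(s)$ and $\Psi(r,-\infty)=0$.

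The displayed minimum is upper semicontinuous in $(r,s)$ on a compact set, and there are finitely many pairs $(A,p)$. So it suffices to show that it is everywhere less than $1$. This is clear for $s=\pm\infty$.

For finite $s$, put $r_p=1$. Then $\Psi(r,s)$ is the infimum of $\sum_{i\in A}\Phi_i(z_i)$ subject to $\sum_{i\in A}r_iz_i=s$. Let $h$ be the least index with $r_h\ne0$. Send $z_i\to-\infty$ when $r_i=0$, and set $z_i=-x$ for the other $i\ne h$. The constraint gives $z_h=O(x)$. For large $x$ the sum is at most $1-cx^{-h-1}+O(x^{-h-2})<1$. ∎

Set $w_0=\frac12+\gamma$, $w_i=1$ for $i\ge1$, and $W=\sum_iw_i=d+\frac12+\gamma$. Put $\eta=10^{-mn-3}$. Choose numbers
$$D_{il}\in(1,1+\eta)\qquad(i,l\in I)$$
that are linearly independent over $\mathbb Q$. Let $Z^{(i)}\in\mathbb R^I$ be a rotation-invariant multivariate Student vector whose one-dimensional marginals have distribution function $\Phi_i$.

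For $0<t<1$, pick $i$ with probability $w_i/W$ and put
$$X=e_i+\sum_{l\in I}t^{D_{il}}Z^{(i)}_le_l.$$
Let $\mu_t$ be the law of the gnomonic projection $X/\sum_lX_l$ on the hyperplane $\{\sum_lx_l=1\}\cong\mathbb R^d$. Define
$$\sigma_i(\theta)=\Big(\sum_lt^{2D_{il}}\theta_l^2\Big)^{1/2},\qquad\operatorname{cost}(\theta)=\sum_{i\in I}w_i\,\Phi_i\Big(\frac{\theta_i}{\sigma_i(\theta)}\Big).$$
Each $\sigma_i$ is a norm, and
$$t^{1+\eta}|\theta|\le\sigma_i(\theta)\le t|\theta|.\tag{2}$$
As $t\to0$, the sum $\sum_lX_l$ is positive with probability $1-o(1)$. Hence, uniformly in $\theta\ne0$,
$$W\mu_t\{x:\langle\theta,x\rangle\ge0\}=\operatorname{cost}(\theta)+o(1).$$

Take a sequence $t\to0$. For each $t$ choose a $k$-flat of $\mu_t$-depth at least $\delta(d,k)-t$, and let $F=F_t$ be its subspace. We pass to subsequences freely, so that discrete choices are independent of $t$ and the limits below exist, possibly as $\pm\infty$.

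Call $K$ *attainable* if, for every $\varepsilon>0$, there are nonzero $\theta\in F_t$ of cost at most $K+\varepsilon$ along a subsequence. In that case
$$\delta(d,k)\le K/W.\tag{3}$$

### 3.2. A normal form

Choose $J\subset I$ indexing an $n\times n$ minor of largest absolute value in a basis matrix of $F$. Put $B=I\setminus J$, so $|B|=m$. By Cramer's rule, $F$ is given by equations
$$\theta_b+\sum_{j\in J}c_{bj}\theta_j=0\quad(b\in B),\qquad|c_{bj}|\le1.\tag{4}$$

For a quantity $a$ depending on $t$, write $v(a)=\lim\log|a|/\log t$, with $v(0)=\infty$. One of the $mn+1$ intervals $(10^h\eta,10^{h+1}\eta]$, $0\le h\le mn$, contains no $v(c_{bj})$. Call it $(\tau,10\tau]$, so that $\eta\le\tau\le10^{-3}$.

An entry $c_{bj}$ is *large* if $v(c_{bj})\le\tau$, and *small* otherwise. For small $t$, large entries have absolute value at least $t^{3\tau/2}$ and small entries at most $t^{10\tau}$.

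Start with $S=R=\emptyset$. While some column $j$ has at least two large entries in rows outside $R$, add $j$ to $S$ and add all those rows to $R$. At the end, $|S|\le|R|/2$, and every column has at most one large entry outside the rows $R$.

**Lemma 5.** If $R\ne\emptyset$, then $m-|R|/4$ is attainable.

*Proof.* Choose $x\in[-1,1]^S$ with $|x_j|\ge c$ for all $j\in S$ and
$$\Big|\sum_{j\in S}c_{bj}x_j\Big|\ge c\max_{j\in S}|c_{bj}|\qquad(b\in R).$$
A uniformly random $x$ violates each condition with probability at most $c$, so this is possible with $c=1/(d+2)$.

Define $\theta^\pm\in F$ by $\theta^\pm_j=\pm x_j$ on $S$ and $\theta^\pm_j=-t^{1/2}$ on $J\setminus S$. All $\sigma_i(\theta^\pm)$ are $O(t)$, so the indices in $J\setminus S$ contribute $o(1)$ to the cost.

For $i\in S\cup R$ we have $\theta_i^\pm=\pm y_i+O(t^{1/2})$ with $|y_i|\ge t^{2\tau}$. So $i$ contributes $o(1)$ for one of the two signs. The average of the two costs is therefore at most
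$$\tfrac12(|S|+|R|)+(m-|R|)+o(1)\le m-|R|/4+o(1).\qquad∎$$

### 3.3. Blocks and seeds

For $b\in B\setminus R$, define the *block*
$$A_b=\{b\}\cup\{j\in J:c_{bj}\text{ is large}\}.$$
The blocks are disjoint. On $A_b$ put $\lambda_b=1$ and $\lambda_j=c_{bj}$. An index of $J$ lying in no block is *free*.

A *seed* is a unit vector $u\in\mathbb R^I$, depending on $t$, that satisfies (4) for $b\in R$ and satisfies $\sum_{i\in A}\lambda_iu_i=0$ for every block $A$.

A block disjoint from $\operatorname{supp}u$ is *idle*. In an idle block $A$, choose a *pivot* $p$ maximizing $|\lambda_i|\sigma_i(u)$, and define $r_A=(r_i)_{i\in A\setminus\{p\}}$ by
$$r_i=\lim\frac{\lambda_i\sigma_i(u)}{\lambda_p\sigma_p(u)}\in[-1,1].$$
We say that $u$ *resolves* $A$ if $r_A=0$. An idle singleton is always resolved. If an idle block $A$ is not resolved, then the minimum over $i\in A$ of
$$v(\lambda_i\sigma_i(u))=\min_l\big(v(\lambda_i)+D_{il}+v(u_l)\big)\tag{5}$$
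is attained by at least two indices $i$.

**Lemma 6.** For each seed $u$ there are numbers $s_A\in[-\infty,\infty]$, one for each idle block, with the following property. For either sign and any $\varepsilon>0$, there is $\theta\in F$ with $\theta=\pm u+O(t^{8\tau})$ such that the indices outside $R\cup\operatorname{supp}u$ contribute at most
$$\sum_{A\text{ idle}}\Psi(r_A,\pm s_A)+\varepsilon+o(1)$$
to its cost.

*Proof.* In each non-idle block choose a pivot in $\operatorname{supp}u$. Let $Q$ be the set of non-pivots outside $R$.

Given the coordinates in $Q$, the equations (4) with $b\notin R$ form a square system for the pivot coordinates. Its matrix is $\operatorname{diag}(\lambda_p)+O(t^{10\tau})$, whose inverse has norm $O(t^{-2\tau})$. The remaining equations determine the coordinates in $R$. So the coordinates in $Q$ parametrize $F$.

Let $\varphi\in F$ agree with $u$ on $Q$. Since $u$ satisfies (4) up to $O(t^{10\tau})$, we have $\varphi=u+O(t^{8\tau})$. For real constants $(z_i)_{i\in Q}$, let $\chi\in F$ have $\chi_i=z_i\sigma_i(u)$ on $Q$. Then $\chi=O(t^{1-2\tau})$. Put
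$$\theta=\pm\varphi+\chi=\pm u+O(t^{8\tau}).$$
By (2), $\sigma_i(\theta\mp u)=O(t^{1+8\tau})$ and $\sigma_i(u)\ge t^{1+\tau}$. Thus $\sigma_i(\theta)/\sigma_i(u)\to1$ for all $i$. In particular, $\theta_i/\sigma_i(\theta)\to z_i$ for $i\in Q\setminus\operatorname{supp}u$.

For the pivot $p$ of an idle block $A$, equation (4) gives
$$\lambda_p\chi_p=-\sum_{i\in A\setminus\{p\}}\lambda_i\sigma_i(u)z_i+O(t^{1+8\tau}),$$
while $|\lambda_p|\sigma_p(u)\ge t^{1+3\tau}$. With $s_A=\lim\varphi_p/\sigma_p(u)$, it follows that
$$\frac{\theta_p}{\sigma_p(\theta)}\to\pm s_A-\sum_{i\in A\setminus\{p\}}r_iz_i.$$
In each idle block choose the $z_i$ nearly optimal for $\Psi(r_A,\pm s_A)$, and take all other $z_i$ very negative. Since every $w_i\le1$, the bound follows. ∎

### 3.4. The value $m-\frac12$ is attainable

If $R\ne\emptyset$, then $|R|\ge2$ and Lemma 5 applies. So assume $R=\emptyset$. There are then $m\ge2$ blocks.

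We use two kinds of seeds: the vectors $e_j$ with $j$ free, and the *pair seeds* $u^{l,l'}$ proportional to $e_l/\lambda_l-e_{l'}/\lambda_{l'}$, where $l\ne l'$ lie in one block. Their nonzero coordinates have absolute value at least $t^{2\tau}$. So in Lemma 6, each $i\in\operatorname{supp}u$ contributes $w_i+o(1)$ for one sign and $o(1)$ for the other.

Average over the two signs. By Lemma 4, a resolved block costs at most $\frac12$, and any other idle block at most $1$. Hence $m-\frac12$ is attainable in each of these situations:

1. Some pair seed resolves a block. The average is at most $1+\frac12+(m-2)$.
2. Some seed $e_j$ resolves two blocks. The average is at most $\frac12+\frac12+\frac12+(m-2)$.

**Case A: there is a free index $j$.** Suppose neither situation occurs. Fix two blocks $A,A'$, and let $\Gamma$ be the $\mathbb Q$-span of the numbers $v(\lambda_i)$, $i\in A\cup A'$. Each block contains an index with $\lambda_i=1$, so
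$$\dim_{\mathbb Q}\Gamma\le|A|+|A'|-2.\tag{6}$$
For $l\in A$ put
$$M_l=\min_{i\in A'}\big(v(\lambda_i)+D_{il}-v(\lambda_l)\big),$$
and choose $l_*\in A$ maximizing $M_l$.

Let $l\in A\setminus\{l_*\}$. For the seed $u^{l,l_*}$, the minimum of (5) over $A'$ is attained at some pair $(i,l)$, because $M_l\le M_{l_*}$. Since $A'$ is not resolved, it is also attained at a pair $(i',l')$ with $i'\ne i$ and $l'\in\{l,l_*\}$. Therefore
$$D_{il}-D_{i'l'}\in\Gamma.$$
This gives $|A|-1$ elements of $\Gamma$. Exchanging $A$ and $A'$ gives $|A'|-1$ more. Finally, $e_j$ fails to resolve one of $A,A'$, which gives an element $D_{ij}-D_{i'j}\in\Gamma$ with $i\ne i'$.

The first term of each of these $|A|+|A'|-1$ differences occurs in none of the others. They are therefore linearly independent over $\mathbb Q$, contradicting (6).

**Case B: there is no free index, and $\{0\}$ is a block.** Since $J\ne\emptyset$, another block has at least two elements. A pair seed in it resolves $\{0\}$.

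**Case C: $0$ shares its block with an index $l\ne0$.** Take the pair seed on $\{0,l\}$ with $u_0>0$, and fix another block $A$. The two signs in Lemma 6 show that both
$$w_0+\Psi(r_A,s_A)+m-2\qquad\text{and}\qquad1+\Psi(r_A,-s_A)+m-2$$
are attainable. Since $1\le w_0+\frac12$, Lemma 4 shows that the smaller is at most $w_0+(1-\gamma)+m-2=m-\frac12$.

These cases are exhaustive. By (3),
$$\delta(d,k)\le\frac{m-\frac12}{d+\frac12+\gamma}<\frac{2k+1}{2d+1}.$$

### 3.5. If $k\le d/2$, then $0.99m$ is attainable

For $m\le50$ this follows from §3.4. Let $m>50$ and put $q=|R|+1$. If $q>m/16$, Lemma 5 attains $m-m/64+1/4\le0.99m$. So assume $q\le m/16$. Since $n\ge m-1$, we have $n\ge2q$.

Free indices and disjoint pairs inside blocks give at least $n/2$ nonzero vectors that satisfy all block equations and have disjoint supports of size at most two. Form $g=\lfloor n/(2q)\rfloor\ge n/(4q)$ disjoint groups of $q$ such vectors.

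The rows in $R$ impose only $q-1$ conditions, so the span of each group contains a seed. These $g$ seeds have disjoint supports of size at most $2q$.

Let $\Gamma$ be the $\mathbb Q$-span of all $v(\lambda_i)$ and of all finite $v(u_l)$ for these seeds. Then $\dim\Gamma\le n+2qg\le2n$. By (5), each pair consisting of one of these seeds $u$ and an unresolved idle block $A$ gives
$$D_{il}-D_{i'l'}\in\Gamma,\qquad i\ne i'\in A,\quad l,l'\in\operatorname{supp}u.$$
Different pairs involve disjoint sets of $D$'s, so these elements are independent. Hence some seed has at most $2n/g\le8q$ unresolved idle blocks.

For this seed, averaging the two signs in Lemma 6 attains
$$|R|+2q+\frac m2+\frac{8q}2\le\frac m2+7q\le\frac{15m}{16}.$$
Together with (3), this completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

For an absolutely continuous probability measure $\nu$ on $S^{n-1}$, put
$$\operatorname{disc}\nu=\sup_{\theta\ne0}\Big|\int\operatorname{sign}\langle\theta,u\rangle\,d\nu(u)\Big|.$$
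The least mass of a hemisphere is $(1-\operatorname{disc}\nu)/2$. In gnomonic coordinates the integral equals $\nu_\pm(H)-\nu_\pm(H^c)$, where $H$ is a halfspace and $\nu_\pm$ is the signed measure of [NL, §2].

Let $N\ge d$ and $0<\eta\le1$. Take independent standard Gaussian points $x_1,\dots,x_N\in\mathbb R^d$, and let
$$\mu=\frac1N\sum_{i=1}^N\mathcal N(x_i,\eta^2I_d).$$
Write a flat of codimension $n$ as $\{Gx=b\}$, where $G$ is an $n\times d$ matrix with orthonormal rows. Put $g_i=Gx_i-b$. For fixed $(G,b)$, the $g_i$ are independent with law $\mathcal N(-b,I_n)$.

Let $\nu=\nu_{G,b}$ be the law of $(g_i+\eta Z)/|g_i+\eta Z|$, where $i$ is uniform and $Z\sim\mathcal N(0,I_n)$. The flat has depth $(1-\operatorname{disc}\nu)/2$. With the $1$-Lipschitz function $\psi(s)=\mathbb E\operatorname{sign}(s+Z_1)$,
$$\operatorname{disc}\nu_{G,b}=\max_{|\theta|=1}\Big|\frac1N\sum_i\psi\big(\langle\theta,g_i\rangle/\eta\big)\Big|.\tag{7}$$

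**Lemma 7.** Let $0<\varepsilon\le\frac12$. Suppose that
$$\mathbb P(\operatorname{disc}\nu_{G,b}<2\varepsilon)\le e^{-anN}$$
for each fixed $G$ and $|b|\le9$. If $aN\ge C_0d\log(2/(\varepsilon\eta))$ for a large absolute constant $C_0$, then $\delta(d,d-n)\le(1-\varepsilon)/2$.

*Proof.* The matrix with rows $x_i$ has expected operator norm at most $2\sqrt N$. So with probability at least $\frac12$ its norm is at most $4\sqrt N$.

On this event, each unit linear functional has second moment at most $17$ under $\mu$. By Chebyshev's inequality, flats with $|b|>9$ have depth less than $\frac14$. Also, replacing $(G,b)$ by $(G',b')$ changes (7) by at most $(4\|G-G'\|+|b-b'|)/\eta$.

The pairs with $|b|\le9$ have an $(\varepsilon\eta/5)$-net, in the norm $\max(\|G\|,|b|)$, of size at most $(C/(\varepsilon\eta))^{2nd}$. With probability greater than $\frac12$, every net point has discrepancy at least $2\varepsilon$. When both events occur, every flat has depth at most $(1-\varepsilon)/2$. ∎

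From now on, fix $G$ and $|b|\le9$.

### 4.1. Part (a)

We use an $L^2$ discrepancy estimate in the spirit of Alexander [A].

For a line $\ell$ through the origin, $0<\rho\le\frac12$ and $g\sim\mathcal N(-b,I_n)$,
$$\mathbb P\big(|g|\le\rho\ \text{ or }\ \operatorname{dist}(g,\ell)\le\rho|g|\big)\le(C\rho)^{n-1}.\tag{8}$$
To see this, split $g$ into independent components $g'\perp\ell$ and $g''\in\ell$. The event implies $|g'|\le2\rho(1+|g''|)$. The density of $g'$ is at most $1$, a ball of radius $x$ in $\mathbb R^{n-1}$ has volume at most $(Cx/\sqrt n)^{n-1}$, and $\mathbb E(1+|g''|)^{n-1}\le(C\sqrt n)^{n-1}$.

Take $\eta=N^{-5}$ and $\rho=c_0N^{-1/(n-1)}$, with $c_0$ a small absolute constant. Call $i$ *good* if $|g_i|>\rho$ and $u_i=g_i/|g_i|$ is at distance more than $\rho$ from every line $\mathbb Rg_j$ with $j<i$.

By (8), given the earlier points, $i$ is bad with probability at most $N(C\rho)^{n-1}\le e^{-20n}$. So at least $0.9N$ indices are good, except with probability at most $2^Ne^{-2nN}\le e^{-nN}$. Assume this holds.

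Put $r_0=16\rho^{-2}\log N$. For odd $r\in[r_0,2r_0]$, let
$$T=\sum_{i\text{ good}}u_i^{\otimes r}.$$
The sine of the angle is a metric on lines. So any unit vector $u$ is at distance at least $\rho/2$ from $\mathbb Ru_i$ for all but at most one good $i$. For such $i$,
$$|\langle u,u_i\rangle|^r\le e^{-r\rho^2/8}\le N^{-2}.$$
Hence $|\langle T,u^{\otimes r}\rangle|\le1+1/N$ for every unit $u$, and $|T|^2\le2N$.

If $i$ is good, the direction $u$ of $g_i+\eta Z$ is within $N^{-3}$ of $u_i$ with probability $1-o(1)$ as $N\to\infty$. Since $r=O(N\log N)$, we then have $\langle T,u^{\otimes r}\rangle=1-o(1)$. For large $N$ it follows that
$$\Big\langle T,\int u^{\otimes r}d\nu\Big\rangle\ge0.9-0.1-o(1)\ge\frac12,\qquad\text{so}\qquad\Big|\int u^{\otimes r}d\nu\Big|^2\ge\frac1{8N}.$$

For uniform $\theta\in S^{n-1}$, Grothendieck's identity states that
$$\mathbb E\,\operatorname{sign}\langle\theta,u\rangle\operatorname{sign}\langle\theta,u'\rangle=\frac2\pi\arcsin\langle u,u'\rangle=\sum_{r\text{ odd}}a_r\langle u,u'\rangle^r,$$
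where $a_r\asymp r^{-3/2}$. Integrating over $u$ and $u'$ gives
$$(\operatorname{disc}\nu)^2\ge\sum_{r\text{ odd}}a_r\Big|\int u^{\otimes r}d\nu\Big|^2\ge\frac c{N\sqrt{r_0}}\ge\frac{c\,N^{-n/(n-1)}}{\sqrt{\log N}}.$$
Lemma 7 applies with $a=1$ and $N=\lceil Cd\log d\rceil$. Since $n/(2n-2)\le3/4$, it gives part (a). ∎

### 4.2. Part (b)

Fix an even integer $r\ge2/\alpha$. Constants may now depend on $r$. By part (a), we may assume that $d$, and hence $n$, is large. Consider the linear map
$$M(\nu)=\int u\,(u^{\otimes r})^{\mathsf T}\,d\nu(u):\ (\mathbb R^n)^{\otimes r}\to\mathbb R^n.$$
For a matrix, $\|\cdot\|_q$ denotes the $\ell_q$ norm of its singular values.

**Lemma 8.** If $\operatorname{disc}\nu\le\varepsilon\le\frac12$, then $\|M(\nu)\|_1\le C\varepsilon\log^C(1/\varepsilon)$.

*Proof.* For every $\theta\in\mathbb R^n$,
$$\Big|\int\psi(\langle\theta,u\rangle)\,d\nu\Big|=\Big|\mathbb E\int\operatorname{sign}\langle\theta+Z,u\rangle\,d\nu\Big|\le\varepsilon.$$
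Let $L=r+2+\lceil\log(1/\varepsilon)\rceil$, and let $P$ be the Taylor polynomial of $\psi$ at $0$ of degree $L-1$. Fourier inversion gives $|\psi^{(L)}|\le\mathbb E|Z_1|^{L-1}\le L!$, so $|\psi(s)-P(s)|\le|s|^L$.

Thus, on any interval $[-s_0,s_0]$, the polynomial $s\mapsto\int P(s\langle\theta,u\rangle)\,d\nu$ is bounded by $\varepsilon+s_0^L\int|\langle\theta,u\rangle|^Ld\nu$. By Markov's inequality for polynomials, each differentiation increases its supremum norm on that interval by a factor at most $L^2/s_0$. Since $r$ is even, $\psi^{(r+1)}(0)\ne0$. Hence
$$\Big|\int\langle\theta,u\rangle^{r+1}d\nu\Big|\le C\Big(\frac{L^2}{s_0}\Big)^{r+1}\Big(\varepsilon+s_0^L\int|\langle\theta,u\rangle|^Ld\nu\Big).\tag{9}$$

Choose an operator $U$ of norm at most $1$ with $\|M(\nu)\|_1=\int\langle Uu^{\otimes r},u\rangle\,d\nu$. Let $y_1,\dots,y_r$ be independent standard Gaussian vectors, and put $y_0=U(y_1\otimes\dots\otimes y_r)$. With independent random signs $\zeta_j$, set $\theta=\sum_{j=0}^r\zeta_jy_j$. Then
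$$\mathbb E\big[\zeta_0\cdots\zeta_r\langle\theta,u\rangle^{r+1}\big]=(r+1)!\ \mathbb E\prod_{j=0}^r\langle y_j,u\rangle=(r+1)!\,\langle Uu^{\otimes r},u\rangle.$$
So $\|M(\nu)\|_1$ is at most the expectation of the left side of (9).

Each $\langle y_j,u\rangle$ is a Gaussian polynomial of degree at most $r$ with $L^2$ norm at most $1$. By hypercontractivity [J], its $L^L$ norm is at most $L^{r/2}$. Take $s_0^{-1}=e(r+1)L^{r/2}$. Then $s_0^L\,\mathbb E|\langle\theta,u\rangle|^L\le e^{-L}\le\varepsilon$, and taking expectations in (9) proves the lemma. ∎

Put $p=\lfloor(n-1)/(r+1)\rfloor$. We use concentration on products of spheres [L]: a function of independent uniform points of $S^{p-1}$ that is $1$-Lipschitz for the Euclidean product metric deviates from its mean by more than $x$ with probability at most $2e^{-cpx^2}$.

**Lemma 9.** Let $\eta$ be a sufficiently small constant, and suppose $n\le N\le p^r/16$. Then $\|M(\nu_{G,b})\|_1\ge c\sqrt{n/N}$ with probability at least $1-e^{-cnN}$.

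*Proof.* Choose mutually orthogonal $p$-dimensional subspaces $E_0,\dots,E_r$ of $b^\perp$. Let $\omega_i^j$ be the normalized projection of $g_i$ to $E_j$. These vectors are independent and uniform on the unit spheres of the $E_j$. They are also independent of the *radial data*: the lengths of these projections and the components of the $g_i$ orthogonal to all $E_j$.

Let $u^j$ be the projection to $E_j$ of $u=(g_i+\eta Z)/|g_i+\eta Z|$. Invariance under the stabilizer of $\omega_i^j$ in each $O(E_j)$ gives
$$\mathbb E_Z[u^0\otimes\dots\otimes u^r]=\beta_i\,\omega_i^0\otimes\dots\otimes\omega_i^r.$$
Here $\beta_i=\mathbb E_Z\prod_j\langle u,\omega_i^j\rangle\in[-1,1]$ depends only on the radial data of $g_i$.

With probability at least $1-e^{-cn}$, all projections of $g_i$ to the $E_j$ have length at least $\sqrt p/2$, and $|g_i|\le2\sqrt n$. In that case $\mathbb E_Z\big|u-g_i/|g_i|\big|\le C\eta$, so $\beta_i\ge c$ if $\eta$ is small.

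Let $\Omega$ be the matrix with rows $\omega_i^0$. Let $Y$ be the matrix with rows $Y_i=\beta_i\,\omega_i^1\otimes\dots\otimes\omega_i^r$. These matrices are independent. Compressing $M(\nu)$ to the chosen subspaces gives
$$\|M(\nu)\|_1\ge N^{-1}\|\Omega^{\mathsf T}Y\|_1.\tag{10}$$

*The matrix $Y$.* Condition on $g_1,\dots,g_{i-1}$. The length of the projection of $\omega_i^1\otimes\dots\otimes\omega_i^r$ to $\operatorname{span}(Y_1,\dots,Y_{i-1})$ is $\sqrt r$-Lipschitz and has mean square at most $N/p^r\le1/16$. By concentration, $Y_i$ is at distance at least $c_1>0$ from that span with conditional probability at least $1-e^{-cn}$.

So, except with probability $2^Ne^{-cnN/2}$, this holds for some $N'\ge N/2$ indices. The Gram matrix of these rows has determinant at least $c_1^{2N'}$ and trace at most $N'$. The product of any set of its eigenvalues is at most $e^{N'}$. Therefore at least half of its eigenvalues exceed a constant $c_2>0$.

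By interlacing, $YY^{\mathsf T}\succeq c_2\Pi$ for an orthogonal projection $\Pi$ of rank $h\ge N/4$ that depends only on $Y$. Hence
$$\|\Omega^{\mathsf T}Y\|_1\ge\sqrt{c_2}\,\|\Pi\Omega\|_1.\tag{11}$$

*The matrix $\Omega$.* Condition on $Y$. The matrix $\Omega\Omega^{\mathsf T}$ has unit diagonal. Its entries above the diagonal are centered and uncorrelated, with variance $1/p$. Therefore
$$\mathbb E\|\Pi\Omega\|_2^2=h,\qquad\mathbb E\|\Pi\Omega\|_4^4\le h+\frac{h^2+h}p\le\frac{9h^2}p.$$
Hölder's inequality gives $\mathbb E\|\Pi\Omega\|_1\ge\sqrt{hp}/3$. The function $\Omega\mapsto\|\Pi\Omega\|_1$ is $\sqrt p$-Lipschitz, so it is at least $\sqrt{hp}/6$ except with probability $2e^{-cph}$. Combining this with (10) and (11) proves the lemma. ∎

By Lemmas 8 and 9, except with probability $e^{-cnN}$,
$$\operatorname{disc}\nu_{G,b}\ge\frac{c\sqrt{n/N}}{\log^C(2N/n)}.$$
Take $N=\lceil C_1d\log(2d/n)\rceil$ with $C_1$ large. Since $n^r\ge d^2$, we have $N\le p^r/16$ for large $d$. Lemma 7 now gives part (b). ∎

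## 5. Proof of Theorem 3

It suffices to treat uniform measures on finite sets in general position with more than $d$ points. Indeed, any $\mu$ is a weak limit of such measures $\mu_j$. Subspaces $F_j$ chosen for them have a subsequence converging to some $F$. The set $\{(\theta,x):\langle\theta,x\rangle\ge0\}$ is closed, so the portmanteau theorem gives $a_\mu(F)\ge\limsup a_{\mu_j}(F_j)$ along that subsequence.

Put $N=d+1$. Forster's theorem [F] states that if $M\ge N$ vectors $x_i\in\mathbb R^N$ have every $N$ of them linearly independent, then for some invertible $A$ the unit vectors $u_i=Ax_i/|Ax_i|$ satisfy $\frac1M\sum_iu_iu_i^{\mathsf T}=I/N$.

By Section 2, it therefore suffices to find an $n$-dimensional $F$ with $a_\nu(F)$ large, where $\nu$ is uniform on unit vectors $u_1,\dots,u_M$ and
$$\int uu^{\mathsf T}d\nu=I/N.\tag{12}$$

### 5.1. Part (a)

For $0<\beta\le\frac12$, let
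$$T=\Big\{\theta\in S^{N-1}:\int|\langle\theta,u\rangle|\,d\nu\le2\sqrt{\beta/N}\Big\}.$$
Suppose a unit vector $\theta$ is orthogonal to $\bar u=\int u\,d\nu$ and has $\nu\{\langle\theta,u\rangle\ge0\}\le\beta$. Then $\int|\langle\theta,u\rangle|\,d\nu=2\int\langle\theta,u\rangle_+d\nu$, so $\theta\in T$ by Cauchy–Schwarz and (12).

It is thus enough to find a subspace of codimension $k$ missing $T$. Its intersection with $\bar u^\perp$ contains an $n$-dimensional $F$ with $a_\nu(F)\ge\beta$. We may assume $T\ne\emptyset$.

For $g\in\mathbb R^N$, $\theta\in T$ and $\lambda>0$, equation (12) gives
$$\langle g,\theta\rangle=N\!\int\!\langle g,u\rangle\langle\theta,u\rangle\,d\nu\le2\lambda\sqrt{\beta N}+\sqrt N\Big(\int\langle g,u\rangle^2\mathbf 1_{\{|\langle g,u\rangle|>\lambda\}}d\nu\Big)^{1/2}.$$
If $g$ is standard Gaussian, the last term has expectation at most $2\sqrt Ne^{-\lambda^2/8}$. Taking $\lambda=2\sqrt{\log(1/\beta)}$ gives
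$$w(T):=\mathbb E\sup_{\theta\in T}\langle g,\theta\rangle\le C\sqrt{N\beta\log(1/\beta)}.$$
Gordon's theorem [G] states that a standard Gaussian $k\times N$ matrix $G$ satisfies
$$\mathbb E\min_{\theta\in T}|G\theta|\ge\frac k{\sqrt{k+1}}-w(T).$$
For $\beta=ck/(d\log(ed/k))$ with $c$ small, the right side is positive. So the kernel of some $G$ misses $T$. ∎

### 5.2. Part (b)

Put $\rho=\sqrt{n/N}$. We may assume $\rho\le\frac12$. Let $G$ be a standard Gaussian $n\times N$ matrix, and let $F$ be its row space.

The geometric Brascamp–Lieb inequality [B] states the following. If orthogonal projections $P_i$ and weights $c_i>0$ satisfy $\sum c_iP_i=I$, then for a standard Gaussian vector $X$ and nonnegative $f_i$,
$$\mathbb E\prod_if_i(P_iX)^{c_i}\le\prod_i\big(\mathbb Ef_i(P_iX)\big)^{c_i}.$$
By (12), it applies to $P_iG=Gu_iu_i^{\mathsf T}$ with $c_i=N/M$. For bounded measurable $h$ and $Z\sim\mathcal N(0,I_n)$, it gives
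$$\mathbb E\exp\Big(N\int h(Gu)\,d\nu\Big)\le\big(\mathbb Ee^{h(Z)}\big)^N.$$
The right side is the exponential moment of a sum of $N$ independent copies of $h(Z)$, so the usual proof of Bernstein's inequality applies. If $|h|\le1$, $\mathbb Eh(Z)=0$ and $\mathbb Eh(Z)^2\le V$, then
$$\mathbb P\Big(\Big|\int h(Gu)\,d\nu\Big|>C\big(\sqrt{Vx/N}+x/N\big)\Big)\le2e^{-x}.\tag{13}$$

Let $f(s)=\min(1,s_+/\rho)$. Then $f\le\mathbf 1_{[0,\infty)}$ and $\mathbb Ef(Z_1)\ge\frac12-\rho$. For $\xi\in S^{n-1}$ put
$$Y_\xi=\int f(\langle\xi,Gu\rangle)\,d\nu-\mathbb Ef(Z_1).$$
The function $f$ is an average of indicators of half-lines. A fixed threshold separates $\langle\xi,Z\rangle$ from $\langle\xi',Z\rangle$ with probability at most $C|\xi-\xi'|$. So (13) applies to $Y_\xi-Y_{\xi'}$ with $V=C|\xi-\xi'|$.

Take $2^{-j}$-nets of $S^{n-1}$ of size at most $e^{Cn(j+1)}$, for $0\le j\le j_0=\lceil2\log_2(1/\rho)\rceil$. Link each net point to a nearest point of the preceding net. Apply (13) to the points of the first net and to all links, with $x=C'n(j+1)$ at level $j$. With probability at least $\frac34$, every $\xi$ in the finest net satisfies
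$$|Y_\xi|\le C\sum_{j=0}^{j_0}\Big(\rho\sqrt{(j+1)2^{-j}}+\rho^2(j+1)\Big)\le C\rho.$$

With probability at least $\frac34$ we also have $\|G\|\le8\sqrt N$. By (12), this implies $|Y_\xi-Y_{\xi'}|\le8|\xi-\xi'|/\rho$ for all $\xi,\xi'$. Since $2^{-j_0}\le\rho^2$, some $G$ satisfies $\sup_\xi|Y_\xi|\le C\rho$. Its row space has $a_\nu(F)\ge\frac12-C\rho$. ∎
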